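\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Threshold implementations with the least number of shares]{On threshold implementations of permutations with the least number of shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A threshold implementation of a permutation of degree $t$ needs at least $t+1$ shares, and the best known general construction uses $t+2$. We close this gap in odd characteristic: $t+1$ shares suffice for every permutation, and every balanced map, on an abelian group of odd order. The same holds for balanced polynomial maps of degree $t$ over any finite field other than $\F_2$, where it is known to fail. Over $\F_2$ we show that every quadratic permutation has, in suitable bases, a three-share implementation for the bitwise form of non-completeness. For the Keccak S-box we give such an implementation explicitly, with no change of basis, fresh randomness or additional state.
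\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be finite abelian groups, for instance vector spaces over the field $\F_q$ of order $q$. A map between finite sets is {\em balanced} if all elements of its codomain have equally many preimages. Thus the balanced maps from $X$ to itself are its permutations. For $F : X \to Y$ and $a \in X$ put $\Delta_a F(x) := F(x+a) - F(x)$. The {\em degree} of $F$ is the least $t$ such that $\Delta_{a_1} \cdots \Delta_{a_{t+1}} F = 0$ for all $a_1, \ldots, a_{t+1} \in X$. On vector spaces over a prime field this is the usual algebraic degree \cite{aichinger}.

Write $\Sh_s(x)$ for the set of $(x_1, \ldots, x_s) \in X^s$ with sum $x$; the $x_i$ are the {\em shares} of $x$. A map $\mathcal{F} = (F_1, \ldots, F_s) : X^s \to Y^s$ is a {\em threshold implementation} of $F$ with $s$ shares if it is

(i) {\em correct}: it sends $\Sh_s(x)$ into $\Sh_s(F(x))$ for every $x \in X$;

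(ii) {\em non-complete}: $F_i$ does not depend on $x_i$, for $1 \leq i \leq s$; and

(iii) {\em uniform}: each restriction $\Sh_s(x) \to \Sh_s(F(x))$ is balanced.

Threshold implementations were introduced by Nikova, Rechberger and Rijmen \cite{nrr} to protect hardware against first-order side-channel attacks in the presence of glitches; see also \cite{nrs}. Uniformity allows one stage to feed the next without fresh randomness. Most of the literature concerns binary fields, but ciphers are now also designed to be masked over odd prime fields \cite{masure}. The cost of a circuit grows with $s$, so a basic problem is to find the least $s$ for a given permutation. If $F$ has degree $t$, then (i) and (ii) force $s \geq t+1$, and they are easily met with $s = t+1$. The difficulty is to meet (iii) as well. The closest earlier results are the following.

(1) Permutations of three and four bits were studied by computer in \cite{bilgin12}, \cite{bilgin15}, and quadratic permutations of five bits in \cite{bozilov}. Some have threshold implementations with $t+1$ shares, but over $\F_2$ this number is not always attainable; see \cite{bilgin15} and the discussion in \cite{universal}.

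(2) Piccione et al.\ \cite{universal} proved that $t+2$ shares suffice for every permutation of $\F_2^n$ of degree $t$. By (1), no construction covering all binary permutations can do better. Piccione \cite{piccione} extended the bound $t+2$ to maps between finite abelian groups with $|Y|$ dividing $|X|$.

(3) The number $t+1$ has been reached for specially structured permutations. Li and Tang \cite{litang} construct such binary permutations in every possible degree.

(4) The Keccak S-box, which is quadratic, has a threshold implementation with four shares \cite{keccak}. Three shares suffice if one adds fresh random bits \cite{keccak}, or enlarges the state and links neighbouring S-boxes by Daemen's ``changing of the guards'' \cite{daemen}.

To our knowledge, the choice between $t+1$ and $t+2$ has remained open over every field other than $\F_2$. Our main result settles it for all these fields.

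\begin{thm}\label{main}
Let $t \geq 2$ and let $F : X \to Y$ be balanced. Assume that either

(a) $|X|$ is odd and $F$ has degree at most $t$; or

(b) $X = \F_q^n$ and $Y = \F_q^m$ with $q > 2$, and the coordinates of $F$ are polynomials over $\F_q$ of total degree at most $t$.

Then $F$ has a threshold implementation with $t+1$ shares. If the degree of $F$ is exactly $t$, this is the least possible number.
\end{thm}

The construction in (2) is triangular: the input shares are recovered from the output shares one after another, and the extra share serves to start this process. We keep the triangular chain but start it differently. We write $x$ as a weighted mean of two points $u,v$, where $u$ does not involve $x_1$ and $v$ does not involve $x_2$. The same weighted mean of $F(u)$ and $F(v)$ differs from $F(x)$ by a function which the remaining $t-1$ output shares can carry. When $F$ is a permutation, $F(x)$ and $F(u)$ determine both $u$ and $v$. The second output share is therefore free to start the chain.

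Over a large enough field, each output share needs just one evaluation of $F$. The next proposition applies to every permutation of $\F_q$ with $q \geq 4$, since its reduced polynomial has degree at most $q-2$ by Hermite's criterion \cite{lidl}.

\begin{prop}\label{line}
Let $F$ be a permutation of $\F_q^n$ given by polynomials of total degree at most $t$, where $2 \leq t \leq q-2$. Let $s = t+1$, let $\theta_1, \ldots, \theta_s \in \F_q^*$ be distinct, and put
$$
y_i := \sum_{j \neq i} \left(1 - \frac{\theta_i}{\theta_j}\right) x_j, \qquad
\gamma_i := \prod_{j \neq i} \frac{\theta_j}{\theta_j - \theta_i}.
$$
Then a threshold implementation of $F$ is given by
\begin{align*}
F_1 &= \gamma_1 F(y_1),\\
F_i &= \gamma_i F(y_i) + x_{i-1} \qquad (2 \leq i \leq s-1),\\
F_s &= \gamma_s F(y_s) - (x_1 + \cdots + x_{s-2}).
\end{align*}
\end{prop}

Part (b) of Theorem \ref{main} includes $q = 4, 8, \ldots$, so it also applies to ordinary Boolean sharings. The following consequence gives counterexamples, in every degree $t \geq 2$, to the conjecture in \cite{universal} that power permutations never attain $t+1$ shares.

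\begin{cor}\label{power}
Let $q = 2^k$ with $k \geq 2$, and let $d$ be a sum of $t \geq 2$ distinct elements of $\{1, q, \ldots, q^{m-1}\}$. If $x^d$ permutes $\F_{q^m}$, then it has algebraic degree $t$ and a threshold implementation with $t+1$ shares. For each $t \geq 2$ such permutations exist over infinitely many fields.
\end{cor}

For instance, this covers all Gold permutations $x^{2^i+1}$ of $\F_{2^n}$ with $0<i<n$ and $\gcd(i,n) > 1$.

We turn to the excluded field $\F_2$. A correct and uniform map $(\F_2^n)^s \to (\F_2^n)^s$ will be called a {\em bitwise threshold implementation} if each of its $sn$ Boolean coordinates omits at least one share of every input bit. This is non-completeness as formulated in \cite{nrr}, with the bits as input variables. It is weaker than (ii), since the omitted share may vary from bit to bit. It still ensures that, for a uniformly shared input, everything entering a single coordinate function is jointly independent of the secret. In this setting three shares are enough for all quadratic permutations, once the bases are suitably chosen.

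\begin{thm}\label{quadratic}
For every quadratic permutation $F$ of $\F_2^n$ there are $L_1, L_2 \in \GL(n,2)$ such that $L_1 \circ F \circ L_2$ has a bitwise threshold implementation with three shares.
\end{thm}

For odd $n \geq 3$, let $\chi$ be the permutation of $\F_2^n$ with coordinates
$$
\chi_i(x) = x_i + (x_{i+1} + 1)x_{i+2},
$$
where the subscripts now refer to bits and are taken modulo $n$. The case $n = 5$ is the S-box in (4). Here no change of basis is needed.

\begin{thm}\label{chi}
For every odd $n \geq 3$, the map $\chi$ has a bitwise threshold implementation with three shares. For $n = 5$, one such map $(a,b,c) \mapsto (A,B,C)$ is
\begin{align*}
A_i &= \chi_i(c) + c_{i+1} b_{i+2} + c_{i+2} b_{i+1} + m_i,\\
B_i &= c_{i+1} a_{i+2} + c_{i+2} a_{i+1} + m_i,\\
C_i &= \chi_i(a+b),
\end{align*}
where
\begin{align*}
m_0 &= c_2 a_4 + c_1(a_0 + a_3) + a_3, &
m_1 &= c_1 a_0 + c_0(a_1 + a_4) + a_1,\\
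m_2 &= c_3 a_1 + c_4(a_0 + a_2) + a_0, &
m_3 &= c_0 a_1 + (c_4 + 1)(a_2 + a_3),\\
m_4 &= c_0 a_4 + c_2 a_3 + c_3 a_2 + a_4.
\end{align*}
\end{thm}

Section 2 collects three elementary lemmas on degree and uniformity. In Section 3 we give the general construction, Theorem \ref{general}, and prove Theorem \ref{main}, Corollary \ref{power} and Proposition \ref{line}. Section 4 contains the proof of Theorem \ref{quadratic}, and Section 5 that of Theorem \ref{chi}.

\section{Preliminaries}

We begin with the known lower bound, whose proof is short enough to include.

\begin{lem}[See \cite{nrr}, \cite{piccione}]\label{lower}
If $F$ has a threshold implementation with $s$ shares, then its degree is at most $s-1$.
\end{lem}

\begin{proof}
In the identity $F(x_1 + \cdots + x_s) = F_1 + \cdots + F_s$, take a difference with step $a_i$ in the variable $x_i$, for each $i$. The $i$-th difference annihilates $F_i$, so $\Delta_{a_1} \cdots \Delta_{a_s} F = 0$.
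\end{proof}

If $F$ has degree at most $t$, then $\Delta_{a_1} \cdots \Delta_{a_t} F$ is a constant function. We denote its value by $T(a_1, \ldots, a_t)$.

\begin{lem}\label{top}
Let $F$ have degree at most $t$, and let $G = \Delta_{a_2} \cdots \Delta_{a_t} F$. Then
$$
G(w) = G(0) + T(w, a_2, \ldots, a_t),
$$
and $T$ is additive in its first argument. If $F$ is given by polynomials over $\F_q$ of total degree at most $t$, then $F$ has degree at most $t$ and $T$ is $\F_q$-linear in its first argument.
\end{lem}

\begin{proof}
By definition $G(w) - G(0) = \Delta_w G(0) = T(w, a_2, \ldots, a_t)$. The second differences of $G$ vanish, so $G - G(0)$ is additive. Taking a difference lowers the total degree of a polynomial. Hence in the polynomial case $G$ has total degree at most one, and the last assertion follows.
\end{proof}

Correctness says that $\mathcal{F}$ and $F$ are intertwined by the summation maps, and uniformity is a condition on the fibres of these maps. We will check it by making $\mathcal{F}$ triangular on each fibre.

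\begin{lem}\label{triangular}
Let $\mathcal{F} = (F_1, \ldots, F_s)$ be correct. Suppose that for each $x \in X$ there is a bijection $(w_1, \ldots, w_{s-1}) : \Sh_s(x) \to X^{s-1}$ such that, on $\Sh_s(x)$,
$$
F_i = P_i(w_i) + g_i(w_1, \ldots, w_{i-1}) \qquad (1 \leq i \leq s-1),
$$
where each $P_i : X \to Y$ is balanced and the maps $g_i$, which may depend on $x$, are arbitrary. Then $\mathcal{F}$ is uniform.
\end{lem}

\begin{proof}
Fix $(y_1, \ldots, y_s) \in \Sh_s(F(x))$. Once $w_1, \ldots, w_{i-1}$ are chosen, the equation $F_i = y_i$ has $|X|/|Y|$ solutions $w_i$. By correctness, the equation $F_s = y_s$ follows from the others. The number of preimages in $\Sh_s(x)$ is therefore always $(|X|/|Y|)^{s-1}$.
\end{proof}

\section{Implementations with $t+1$ shares}

Both parts of Theorem \ref{main} come from a single construction. Its hypothesis involves only the form $T$.

\begin{thm}\label{general}
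Let $F : X \to Y$ be balanced and of degree at most $t$, where $t \geq 2$. Suppose that there are automorphisms $\alpha$ of $X$ and $\beta$ of $Y$ such that $1 - \alpha$ is an automorphism of $X$ and
\begin{equation}\label{scalar}
T(\alpha a_1, a_2, \ldots, a_t) = \beta\, T(a_1, a_2, \ldots, a_t) \qquad (a_1, \ldots, a_t \in X).
\end{equation}
Then $F$ has a threshold implementation with $t+1$ shares.
\end{thm}

\begin{proof}
Let $s = t+1$ and $x = x_1 + \cdots + x_s$. Put
$$
z := x_3 + \cdots + x_s, \qquad u := z + \alpha^{-1} x_2, \qquad v := z + (1-\alpha)^{-1} x_1,
$$
so that
\begin{equation}\label{mean}
x = \alpha u + (1-\alpha) v.
\end{equation}
Define
$$
R(u,v) := F\big(\alpha u + (1-\alpha)v\big) - \beta F(u) - (1-\beta) F(v),
$$
and let $H$ be $R(u,v)$ regarded as a function of $x_1, \ldots, x_s$.

{\bf Step 1: splitting $H$.} On functions of $x_1, \ldots, x_s$, let $E_i$ be the operator that substitutes $x_i = 0$, and let $D_i := 1 - E_i$. These operators commute. Write
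$$
u_0 = \alpha^{-1} x_2, \qquad v_0 = (1-\alpha)^{-1} x_1, \qquad G = \Delta_{x_3} \cdots \Delta_{x_s} F.
$$
Since $x = z + x_1 + x_2$, $u = z + u_0$ and $v = z + v_0$, we have
$$
D_3 \cdots D_s H = G(x_1 + x_2) - \beta G(u_0) - (1-\beta) G(v_0).
$$
There are $t-1$ differences in $G$. By Lemma \ref{top}, $G = G(0) + \tau$, where $\tau(w) := T(w, x_3, \ldots, x_s)$ is additive. The terms $G(0)$ cancel, while \eqref{scalar} gives $\tau(x_2) = \beta \tau(u_0)$ and $\tau(x_1) = (1-\beta)\tau(v_0)$. Hence $D_3 \cdots D_s H = 0$. The telescoping identity
$$
1 = E_3 + E_4 D_3 + \cdots + E_s D_3 \cdots D_{s-1} + D_3 \cdots D_s
$$
now yields $H = H_3 + \cdots + H_s$, where $H_i := E_i D_3 \cdots D_{i-1} H$ does not depend on $x_i$.

For $j \geq 3$, substituting $x_j = 0$ subtracts $x_j$ from both $u$ and $v$. Thus, with $x_J := \sum_{j \in J} x_j$,
\begin{equation}\label{pieces}
H_i = \sum_{J \subseteq \{3, \ldots, i-1\}} (-1)^{|J|} R(u - x_i - x_J,\ v - x_i - x_J).
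\end{equation}
In particular $H_i$ is determined by $u, v, x_3, \ldots, x_i$.

{\bf Step 2: the output shares.} Set
$$
w_1 := u, \qquad w_i := x_{i+1} \quad (2 \leq i \leq s-2), \qquad w_{s-1} := x_1.
$$
Let $P : X \to Y$ be any balanced map, such as $F$ itself, or the identity if $X = Y$. Define
\begin{align*}
F_1 &:= \beta F(u),\\
F_2 &:= (1-\beta) F(v) + P(w_2),\\
F_i &:= H_i + P(w_i) \qquad (3 \leq i \leq s-1),\\
F_s &:= H_s - P(w_2) - \cdots - P(w_{s-1}).
\end{align*}
Their sum is $\beta F(u) + (1-\beta)F(v) + H = F(x)$, so the map is correct. It is also non-complete. Indeed, $u$ omits $x_1$, $v$ omits $x_2$, and $H_i$ omits $x_i$; and for $2 \leq i \leq s-1$ the variable $w_i$ is a share other than $x_i$ and $x_s$.

{\bf Step 3: uniformity.} Fix $x$. By \eqref{mean}, $w_1 = u$ determines $v$. Then $v$ and $w_{s-1} = x_1$ determine $z$, and hence
$$
x_2 = \alpha(u - z), \qquad x_s = z - \sum_{i=2}^{s-2} w_i.
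$$
So $(w_1, \ldots, w_{s-1}) : \Sh_s(x) \to X^{s-1}$ is injective, and it is bijective since both sets have the same size.

The map $\beta F$ is balanced and $F_1 = \beta F(w_1)$. The term $(1-\beta)F(v)$ is determined by $w_1$. For $3 \leq i \leq s-1$, equation \eqref{pieces} shows that $H_i$ is determined by $w_1, \ldots, w_{i-1}$. Lemma \ref{triangular} completes the proof.
\end{proof}

\begin{rmk}
Splitting a function by successive differences, and adding one further input share to each piece, is the technique of \cite{universal}, \cite{piccione}; compare also the chaining in \cite{daemen}. The new ingredient is the pair $u,v$, which saves one share.
\end{rmk}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
(a) Since $F$ is balanced, $|Y|$ divides $|X|$ and is odd. Let $\alpha$ and $\beta$ be the inverses of doubling on $X$ and $Y$. Then $1 - \alpha = \alpha$, and \eqref{scalar} holds because $T$ is additive in its first argument.

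(b) Choose $\omega \in \F_q \setminus \{0,1\}$, and let both $\alpha$ and $\beta$ be multiplication by $\omega$. Then $1-\alpha$ is invertible, and \eqref{scalar} holds by Lemma \ref{top}.

In either case Theorem \ref{general} applies. Minimality follows from Lemma \ref{lower}.
\end{proof}

\begin{eg}
For any quadratic permutation $F$ of an abelian group of odd order, the construction reads
\begin{align*}
F_1 &= \tfrac12 F(x_3 + 2x_2),\\
F_2 &= \tfrac12 F(x_3 + 2x_1) + x_1,\\
F_3 &= F(x_1 + x_2) - \tfrac12 F(2x_1) - \tfrac12 F(2x_2) - x_1.
\end{align*}
For the permutation $x^5$ of $\F_{64}$, with $\omega \in \F_4 \setminus \F_2$, it reads
\begin{align*}
F_1 &= \omega (x_3 + \omega^2 x_2)^5,\\
F_2 &= \omega^2 (x_3 + \omega x_1)^5 + x_1,\\
F_3 &= (x_1 + x_2)^5 + \omega x_1^5 + \omega^2 x_2^5 + x_1.
\end{align*}
\end{eg}

\begin{rmk}
Adding a map of degree less than $t$ does not change $T$. Theorem \ref{main} (b) therefore extends to every balanced map which differs from an $\F_q$-polynomial map of total degree at most $t$ by an arbitrary map of algebraic degree less than $t$.
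\end{rmk}

\begin{proof}[{\bf Proof of Corollary \ref{power}}]
The algebraic degree of $x^d$ is the binary weight of $d$, which is $t$. Also $x^d$ is a product of $t$ maps $x^{q^e}$, each $\F_q$-linear. Its coordinates in a basis of $\F_{q^m}$ over $\F_q$ are thus polynomials of total degree at most $t$, and Theorem \ref{main} (b) applies.

Given $t$, choose a prime $k > t$. Every prime divisor of $q - 1 = 2^k - 1$ is congruent to $1$ modulo $k$, so $\gcd(t, q-1) = 1$. Let $d = 1 + q + \cdots + q^{t-1}$, and let $m > t$ be any integer coprime to $t$. Then $\gcd(d, q^m - 1)$ divides $\gcd(q^t - 1, q^m - 1) = q-1$. As $d \equiv t \pmod{q-1}$, we get $\gcd(d, q^m - 1) = 1$, so $x^d$ permutes $\F_{q^m}$.
\end{proof}

The next proof evaluates $F$ along a line through $x$, a device from instance hiding \cite{beaver}. The points $y_i$ are those of the conversion from replicated to Shamir shares in \cite{cdi}. These known ideas give (i) and (ii); what has to be added is (iii).

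\begin{proof}[{\bf Proof of Proposition \ref{line}}]
Let $x = \sum_j x_j$ and $d = \sum_j \theta_j^{-1} x_j$, so that $y_i = x - \theta_i d$. The coordinates of $F(x - \theta d)$ have degree at most $t$ in $\theta$. Lagrange interpolation at $\theta = 0$ gives $F(x) = \sum_i \gamma_i F(y_i)$, which proves correctness. Non-completeness is visible from the formulas.

Fix $x$ and put $(w_1, \ldots, w_{s-1}) = (y_1, x_1, \ldots, x_{s-2})$. Then $w_1$ determines $d$, and hence every $y_i$. The remaining shares $x_{s-1}, x_s$ are determined by the linear equations defining $x$ and $d$, because $\theta_{s-1} \neq \theta_s$. So $(w_1, \ldots, w_{s-1})$ is a bijection from $\Sh_s(x)$ to $(\F_q^n)^{s-1}$. Since $\gamma_1 \neq 0$, Lemma \ref{triangular} applies with $P_1 = \gamma_1 F$ and the other $P_i$ equal to the identity.
\end{proof}

\section{Quadratic permutations over $\F_2$}

In this section $V = \F_2^n$, the three shares are called $a,b,c$, and subscripts refer to bits. Let $F$ be a quadratic permutation of $V$. Its form
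$$
T(x,y) = F(x+y) + F(x) + F(y) + F(0)
$$
is symmetric and bilinear. Let $S_i$ be the set of indices $j$ such that $x_j$ occurs in a monomial of degree two in the $i$-th coordinate of $F$. Then the $i$-th coordinate of $T(x,y)$ involves $y_j$ exactly when $j \in S_i$.

We first reduce the problem to the completion of a matrix. The term $M(c)a$ below is a correction term in the sense of \cite{nrr}, \cite{bilgin12}. We invert the resulting map first on a quotient and then by a linear map on each fibre, as is done for permutation polynomials in \cite{tuxanidy}.

\begin{lem}\label{criterion}
Suppose that for each $c \in V$ we are given an $n \times n$ matrix $M(c)$ over $\F_2$, with $M(c)_{ij} = 0$ for $j \in S_i$, such that the linear map $a \mapsto T(c,a) + M(c)a$ is invertible. Then
\begin{align*}
A &= F(c) + F(0) + T(c,b) + M(c)a,\\
B &= T(c,a) + M(c)a,\\
C &= F(a+b)
\end{align*}
is a bitwise threshold implementation of $F$.
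\end{lem}

\begin{proof}
We have
$$
A + B + C = F(c) + F(0) + T(c, a+b) + F(a+b) = F(a+b+c).
$$
The share $B$ omits $b$ and the share $C$ omits $c$. The bit $A_i$ omits $a_j$ if $j \in S_i$, and omits $b_j$ if $j \notin S_i$.

Fix $x = a+b+c$. From $C$ we recover $a + b = F^{-1}(C)$, and hence $c$. From $B$ and $c$ we recover $a$, and hence $b$. The restriction $\Sh_3(x) \to \Sh_3(F(x))$ is thus injective, and so bijective.
\end{proof}

\begin{cor}\label{diagonal}
If $i \notin S_i$ for every $i$, then $F$ has a bitwise threshold implementation with three shares.
\end{cor}

\begin{proof}
Fix $c$ and let $N$ be the matrix of $a \mapsto T(c,a)$. We take $M(c)$ diagonal and choose its entries in order, so that every leading principal minor of $N + M(c)$ equals $1$. This is possible because the $k$-th such minor is an affine function of the $k$-th diagonal entry, with the preceding minor (or $1$, if $k=1$) as its coefficient. Now apply Lemma \ref{criterion}.
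\end{proof}

It remains to find bases in which the hypothesis of Corollary \ref{diagonal} holds. We use the following case of Edmonds' matroid intersection theorem.

\begin{thm}[{\bf Edmonds, \cite{edmonds}}]\label{intersection}
Let $\Omega$ be a finite set of pairs $(r, \lambda)$ in a product of two vector spaces. Suppose that
$$
\dim \langle r : (r,\lambda) \in \Omega_1 \rangle + \dim \langle \lambda : (r,\lambda) \in \Omega_2 \rangle \geq n
$$
for every partition $\Omega = \Omega_1 \cup \Omega_2$, empty parts allowed. Then $\Omega$ contains $n$ pairs whose first entries are linearly independent and whose second entries are linearly independent.
\end{thm}

\begin{lem}\label{bases}
There are a basis $r_1, \ldots, r_n$ of $V$ and a basis $\lambda_1, \ldots, \lambda_n$ of the dual space $V^*$ such that $\lambda_i(T(r_i, y)) = 0$ for all $i$ and all $y \in V$.
\end{lem}

\begin{proof}
For $\lambda \in V^*$ let
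$$
K_\lambda := \{ r \in V : \lambda(T(r,y)) = 0 \text{ for all } y \in V\},
$$
and let $\Omega := \{(r,\lambda) : r \in K_\lambda\}$. Given a partition $\Omega = \Omega_1 \cup \Omega_2$, let $U \subseteq V$ and $W \subseteq V^*$ be the two spans in Theorem \ref{intersection}. We must show that $|U|\,|W| \geq 2^n$.

Take $\lambda \notin W$. No pair with second entry $\lambda$ lies in $\Omega_2$, so $K_\lambda \subseteq U$. Put $f(x) := \lambda(F(x) + F(0))$. Then
$$
f(x+r) + f(x) = f(r) + \lambda(T(r,x)).
$$
Since $\lambda \neq 0$ and $F$ is a permutation, $f$ is balanced. Hence
$$
0 = \Big( \sum_{x \in V} (-1)^{f(x)} \Big)^2 = \sum_{r \in V} (-1)^{f(r)} \sum_{x \in V} (-1)^{\lambda(T(r,x))} = 2^n \sum_{r \in K_\lambda} (-1)^{f(r)}.
$$
So $f(r) = 1$ for some $r \in K_\lambda$. This $r$ lies in $U$ and satisfies $f(x+r) = f(x) + 1$ for all $x$. It follows that $\sum_{x \in U} (-1)^{\lambda(F(x))} = 0$ whenever $\lambda \notin W$.

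By the orthogonality of characters and the injectivity of $F$,
$$
2^n |U| = \sum_{\lambda \in V^*} \Big( \sum_{x \in U} (-1)^{\lambda(F(x))} \Big)^2 \leq |W|\, |U|^2 .
$$
Thus $|U|\,|W| \geq 2^n$, and Theorem \ref{intersection} gives the two bases.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{quadratic}}]
Take the bases of Lemma \ref{bases}. Let $L_2$ send the $i$-th unit vector to $r_i$, and let $L_1 = (\lambda_1, \ldots, \lambda_n)$. For $j \neq i$, the coefficient of $x_i x_j$ in the $i$-th coordinate of $L_1 \circ F \circ L_2$ is $\lambda_i(T(r_i, r_j)) = 0$. Hence Corollary \ref{diagonal} applies to this permutation.
\end{proof}

\begin{rmk}
Two shares are impossible in the bitwise sense as well. A monomial $x_j x_k$ expands into four products of shares, and each of the two shares of an output bit can contain only one of them.
\end{rmk}

\begin{rmk}
Unlike (ii), bitwise non-completeness need not survive composition with a linear map applied to each share. In a circuit, adjacent linear layers, including those that undo $L_1$ and $L_2$, must therefore be separated from the nonlinear stage by registers or be checked together with it.
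\end{rmk}

\section{An explicit implementation of the Keccak S-box}

The entries of the matrix in Corollary \ref{diagonal} may have high degree in $c$. For the Keccak S-box, entries off the diagonal allow us to keep all the output shares quadratic.

\begin{proof}[{\bf Proof of Theorem \ref{chi}}]
For $F = \chi$ we have $F(0) = 0$ and $S_i = \{i+1, i+2\}$, and the $i$-th coordinate of $T(c,a)$ is $c_{i+1} a_{i+2} + c_{i+2} a_{i+1}$. Since $i \notin S_i$ for $n \geq 3$, the first assertion follows from Corollary \ref{diagonal}.

Let $n = 5$. Each $m_i$ is linear in $a$ and involves neither $a_{i+1}$ nor $a_{i+2}$. The given map therefore has the form in Lemma \ref{criterion}, and it suffices to recover $a$ from $B$ and $c$. Put
$$
y := a_1 + a_4, \qquad z := a_0 + a_2 + a_3, \qquad h := c_0 y + c_1 a_0 + c_2 a_3 + c_3 a_2 .
$$
Substituting the $m_i$ gives
\begin{align*}
B_0 &= c_2 y + c_1 z + a_3, & B_1 &= h + a_1,\\
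B_2 &= c_3 y + c_4 z + a_0, & B_3 &= c_0 y + c_4 z + a_2 + a_3,\\
B_4 &= h + a_4 .
\end{align*}
Hence $y = B_1 + B_4$, and then $z = B_2 + B_3 + (c_0 + c_3) y$. With $y$ and $z$ known, $B_2$ gives $a_0$, $B_0$ gives $a_3$, and $a_2 = z + a_0 + a_3$. This determines $h$, after which $B_1$ and $B_4$ give $a_1$ and $a_4$.
\end{proof}

\section{Conclusion}

On an abelian group of odd order, the least number of shares in a threshold implementation of a permutation of degree $t \geq 2$ is exactly $t+1$. That many shares also suffice for polynomial permutations of degree $t$ over every $\F_q$ with $q > 2$. In view of (1) in the Introduction, $\F_2$ is thus the only finite field over which a general construction needs $t+2$ shares. For binary quadratic permutations we removed the extra share by choosing suitable bases and using bitwise non-completeness, and for the Keccak S-box we did so explicitly in its own coordinates.

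We have not determined which permutations of $\F_2^n$ attain $t+1$ shares under condition (ii); there Theorem \ref{general} gives only a sufficient condition. In particular, Theorem \ref{chi} does not decide whether the Keccak S-box has a three-share implementation in this stronger sense. We also do not know whether Theorem \ref{quadratic} has an analogue, with $t+1$ shares, in each degree $t \geq 3$.

\end{document}
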